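\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\lE}{\mathbb{E}^{\log}}
\newcommand{\sE}{\mathbb{E}^{\star}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\hZ}{\widehat{\mathbb{Z}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Furstenberg systems of pretentious functions]{Furstenberg systems of pretentious multiplicative functions: an elementary proof}
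\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis, Lema\'nczyk, and de la Rue proved that the Furstenberg systems of a pretentious multiplicative function are mutually isomorphic, and that each is an ergodic procyclic system or the product of one with an identity system. We give a short, self-contained proof of all parts of their theorem, for Ces\`aro and logarithmic averages. We show directly that dividing the function by one explicit unimodular sequence makes it Besicovitch rationally almost periodic, and we read off every assertion from the resulting correlation formula. The proof uses neither mean value theorems for multiplicative functions nor joinings.
\end{abstract}

\maketitle

\section{Introduction}

Let $\U$ be the closed unit disc. We call $f\colon\N\to\U$ \emph{multiplicative} when $f(1)=1$ and $f(mn)=f(m)f(n)$ for all coprime $m,n$. Following Granville and Soundararajan, we write $f\sim n^{it}\cdot\chi$, for a real number $t$ and a Dirichlet character $\chi$, if
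\begin{equation}\label{E:pret}
\sum_p\frac{1-\Re\big(f(p)\,\overline{\chi(p)}\,p^{-it}\big)}{p}<+\infty,
\end{equation}
and we call $f$ \emph{pretentious} if such $t$ and $\chi$ exist. The limiting statistics of consecutive values of $f$ are recorded by shift-invariant measures on $\U^\Z$, its Furstenberg systems. For pretentious $f$ these were classified by Frantzikinakis, Lema\'nczyk, and de la Rue~\cite{FLR}. Their classification has since been used in \cite{KKL}, and we know of no proof other than the original one.

Two examples from \cite{FLR} show what has to be accounted for. The function $n^{it}$, $t\neq0$, is nearly constant locally but keeps turning around the circle, and its Furstenberg systems are not ergodic. The completely multiplicative function with $f(p)=\exp(2\pi i/\log\log p)$ satisfies $f\sim1$, yet it has no mean value, so periodic sequences cannot approximate it. We will see that in general the only obstruction to periodic approximation is an explicit drifting phase.

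\smallskip

\emph{The original argument.} For $f\sim\chi$ and each $\varepsilon>0$, the authors of \cite{FLR} split $f$ into two multiplicative functions. One is handled by a variance estimate and the other by a theorem of Daboussi and Delange~\cite{DD}. Diagonal arguments reconcile the phases arising from different $\varepsilon$, and a theorem from \cite{BKLR} identifies the resulting systems. Non-triviality is deduced from a separate description of the spectrum \cite[Theorem~2.11]{FLR}. The case $t\neq0$ draws on the Delange--Wirsing--Hal\'asz theorem, a result of \cite{GLR}, disjointness, and \cite[Appendix~B]{FLR}.

\smallskip

\emph{The present argument.} For $f\sim\chi$ we compare $f(n)$ directly with the periodic sequence
$$
f(d)\,\chi(n/d),\qquad d=\gcd(n,y!).
$$
A variance estimate shows that for large $y$ the two nearly agree, up to a constant and a phase that does not depend on $y$. This yields one function on the profinite integers that describes all Furstenberg systems of $f$ at once. Non-triviality then comes straight from the relation $f(mn)=f(m)f(n)$, and the product structure from the pointwise ergodic theorem. None of the results quoted in the previous paragraph is needed.

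\smallskip

\emph{Sources of the ideas.} The variance estimate is Tur\'an's~\cite{Tu}, and its use for mean values of multiplicative functions goes back to R\'enyi~\cite{Re}. Concentration of a pretentious function around a scale-dependent value appears in \cite[Proposition~2.3]{Kl}, \cite[Lemma~2.5]{KMPT}, and \cite[Lemmas~5.2 and~5.3]{FLR}. Lemma~\ref{L:estimates} below is a version of the computation behind those results. Viewing arithmetic functions as functions on the profinite integers is due to Novoselov~\cite{No}. The rotations $M_z$, the stabilizer $G$, and the use of generic points in Lemma~\ref{L:product} are taken from \cite{FLR}. That step is shorter here because we bound $G$ without number theory and never construct the inverse isomorphism.

\subsection{Notation}
We write $[N]:=\{1,\dots,N\}$, $\S^1$ for the unit circle, and $m_\T$ for Lebesgue measure on $\T:=\R/\Z$. The letters $p,p'$ denote primes. The Ces\`aro and logarithmic averages are
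$$
\E_{n\in[N]}\,a(n):=\frac1N\sum_{n\leq N}a(n),\qquad
\lE_{n\in[N]}\,a(n):=\frac{\sum_{n\leq N}a(n)/n}{\sum_{n\leq N}1/n}.
$$
A statement containing $\sE$ is asserted for each of the two. The symbol $o(1)$ refers to $N\to\infty$ with all other parameters fixed.

\section{Main results}

The terminology used here is recalled in Section~\ref{S:Background}.

\subsection{The structure theorem}
The following is \cite[Theorem~2.8]{FLR}.

\begin{theorem}\label{T:Main}
Suppose that the multiplicative function $f\colon\N\to\U$ satisfies $f\sim n^{it}\cdot\chi$, and put $\tilde f(n):=f(n)\,n^{-it}$. Let $(X,\mu,T)$ be any Furstenberg system of $f$, Ces\`aro or logarithmic.
\begin{enumerate}
\item\label{I:1} For $t=0$, the system is ergodic and procyclic, and it is trivial only if $f=1$.

\item\label{I:2} For $t\neq0$, the system is isomorphic to the product of a Furstenberg system of $\tilde f$ with $(\T,m_\T,\id)$. It is not ergodic, it has rational discrete spectrum, and its spectrum is trivial only if $f(n)=n^{it}$ for all $n$.

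\item\label{I:3} All Furstenberg systems of $f$, Ces\`aro and logarithmic, are mutually isomorphic.

\item\label{I:4} For $t=0$ and any $N_k\to\infty$, if either the Ces\`aro or the logarithmic Furstenberg system of $f$ along $(N_k)$ exists, then both exist and their measures are equal.

\item\label{I:5} For $t=0$, each sequence $N_k\to\infty$ has a subsequence along which $f$ is Besicovitch rationally almost periodic for both kinds of averages. For $t\neq0$, the function $f$ has this property along no sequence, for either kind of averages.
\end{enumerate}
\end{theorem}

\begin{remark}
In particular, all these systems have rational discrete spectrum, and hence zero entropy and no irrational spectrum. This is \cite[Theorem~2.7]{FLR}.
\end{remark}

\subsection{A decomposition result}
For a bounded sequence $a$, let
$$
\|a\|:=\limsup_{N\to\infty}\E_{n\in[N]}|a(n)|.
$$
We deduce Theorem~\ref{T:Main} from the next statement.

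\begin{theorem}\label{T:Dec}
Let $f$ be as in Theorem~\ref{T:Main}, and define $A$ and $g$ by
$$
A(x):=\sum_{p\leq x}\frac{\Im\big(\tilde f(p)\,\overline{\chi(p)}\big)}{p},\qquad f(n)=n^{it}\,e^{iA(n)}\,g(n).
$$
Then $\|g\|>0$, and there are periodic sequences $P_y\colon\Z\to\U$ with $\lim_{y\to\infty}\|g-P_y\|=0$.
\end{theorem}

\begin{remarks}
$\bullet$ Unlike in \cite[Lemma~5.4 and Proposition~5.5]{FLR}, the decomposition depends neither on an error parameter nor on a subsequence.

$\bullet$ If $t=0$ and $A(x)$ converges, then $f$ itself is a limit of periodic sequences. This recovers the result of \cite{DD} on which the original proof relies.
\end{remarks}

We prove Theorem~\ref{T:Dec} in Section~\ref{S:Prelim} and Theorem~\ref{T:Main} in Section~\ref{S:Structure}.

\section{Background}\label{S:Background}

\subsection{Measure preserving systems}
A \emph{system} is an invertible measure preserving transformation of a standard Borel probability space. A factor map that is injective on an invariant Borel set of full measure is an \emph{isomorphism}. A system is \emph{trivial} if its measure is a point mass, and has \emph{trivial spectrum} if $1$ is its only eigenvalue. It has \emph{rational discrete spectrum} if the eigenfunctions whose eigenvalues are roots of unity span a dense subspace of $L^2$. If it is also ergodic, it is called \emph{procyclic}. A procyclic system with trivial spectrum is trivial. Factors of procyclic systems are procyclic, because conditional expectation on a factor commutes with the transformation.

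Let $\hZ:=\varprojlim\Z/Q\Z$ be the profinite integers, with Haar probability measure $d\xi$. The rotation $\xi\mapsto\xi+1$ is procyclic. We identify a periodic sequence with its continuous extension to $\hZ$, so that its mean value is its integral.

We use the pointwise ergodic theorem, and the fact that any two standard Borel spaces with non-atomic probability measures are isomorphic \cite[Theorem~17.41]{Ke}.

\subsection{Furstenberg systems of sequences}
Let $T$ be the shift $(Tx)(j):=x(j+1)$ on $X:=\U^\Z$, and extend $f$ arbitrarily to a point of $X$. If the weak-star limit $\mu=\lim_k\sE_{n\in[N_k]}\,\delta_{T^nf}$ exists for some $N_k\to\infty$, then $(X,\mu,T)$ is the (Ces\`aro or logarithmic) \emph{Furstenberg system of $f$ along $(N_k)$}. A point $x$ is \emph{generic} for a measure $\nu$ if $\E_{n\in[N]}\,\delta_{T^nx}\to\nu$.

For $z\in\S^1$, the map $M_zx:=(z\,x(j))_{j\in\Z}$ is a homeomorphism of $X$ that commutes with $T$. We write $M_z\nu$ for the image of $\nu$ under $M_z$.

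A \emph{monomial} is a function $\psi$ on $X$ that is a product of $\ell$ factors, the $j$-th being $x(n_j)$ or $\overline{x(n_j)}$. Its \emph{degree} $D$ is the number of unconjugated factors minus the number of conjugated ones. Monomials span a dense subspace of $C(X)$, and they satisfy
\begin{equation}\label{E:mono}
\psi(M_zx)=z^D\psi(x),\qquad |\psi(x)-\psi(x')|\leq\sum_{j=1}^\ell|x(n_j)-x'(n_j)|.
\end{equation}

\subsection{Besicovitch rationally almost periodic sequences}
A sequence $a\colon\N\to\U$ is \emph{Besicovitch rationally almost periodic along $(N_k)$} for the averages $\sE$ if
$$
\inf_P\ \limsup_{k\to\infty}\sE_{n\in[N_k]}|a(n)-P(n)|^2=0,
$$
where $P$ ranges over periodic sequences with values in $\U$.

We need two elementary properties of the averages. First, partial summation gives $\limsup_N\lE_{n\in[N]}|a(n)|\leq\|a\|$. Second, they are \emph{shift invariant}: for fixed $h\in\Z$ we have $\sE_{n\in[N]}(a(n+h)-a(n))=o(1)$, uniformly in $a\colon\Z\to\U$.

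\section{Preliminary results}\label{S:Prelim}

From now on $f,t,\chi$ are fixed, and $q$ is the modulus of $\chi$. Define real numbers $\rho_p\geq 0$ and $\theta_p\in[-1,1]$ by
$$
w_p:=\tilde f(p)\,\overline{\chi(p)}=1-\rho_p+i\theta_p.
$$
Then $A(x)=\sum_{p\leq x}\theta_p/p$, and \eqref{E:pret} says that $\Delta_y:=\sum_{p>y}\rho_p/p$ tends to $0$ as $y\to\infty$. Since $|w_p|\leq1$, we have
\begin{equation}\label{E:wp}
\theta_p^2\leq2\rho_p,\qquad |w_p-e^{i\theta_p}|\leq\rho_p+\theta_p^2/2\leq2\rho_p.
\end{equation}

\subsection{Two estimates}

\begin{lemma}\label{L:estimates}
We have
\begin{equation}\label{E:slow}
\sE_{n\in[N]}\big|e^{iA(n)}-e^{iA(N)}\big|=o(1),
\end{equation}
and, for every $y\in\N$,
\begin{equation}\label{E:Turan}
\E_{n\in[N]}\Big|\sum_{y<p\leq N}\theta_p\Big(\one_{p\mid n}-\frac1p\Big)\Big|\leq2\sqrt{\Delta_y}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For $p\leq N$ we have $1/(2p)\leq\E_{n\in[N]}\one_{p\mid n}\leq1/p$. Fix $\varepsilon\in(0,1)$. An integer $n\leq N$ has at most $1/\varepsilon$ prime factors exceeding $N^\varepsilon$, so averaging over $n$ gives $\sum_{N^\varepsilon<p\leq N}1/p\leq2/\varepsilon$. By Cauchy--Schwarz and \eqref{E:wp},
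\begin{equation}\label{E:large}
\sum_{N^\varepsilon<p\leq N}\frac{|\theta_p|}{p}\leq2\sqrt{\Delta_{N^\varepsilon}/\varepsilon}=o(1).
\end{equation}
This sum bounds $|A(n)-A(N)|$ for $N^\varepsilon\leq n\leq N$. The integers below $N^\varepsilon$ have total weight at most $\varepsilon+o(1)$ in either average. As $\varepsilon$ is arbitrary, \eqref{E:slow} follows.

Now put $Y_p(n):=\one_{p\mid n}-1/p$, so that $\E_{n\in[N]}Y_p(n)^2\leq\E_{n\in[N]}|Y_p(n)|\leq2/p$. By \eqref{E:large}, the primes $p>N^{1/5}$ contribute $o(1)$ to \eqref{E:Turan}. For $p\neq p'$, the sequence $Y_pY_{p'}$ is bounded by $1$ and sums to zero over any $pp'$ consecutive integers, so its average over $[N]$ has modulus at most $pp'/N$. Expanding the square gives
$$
\E_{n\in[N]}\Big|\sum_{y<p\leq N^{1/5}}\theta_pY_p(n)\Big|^2\leq\sum_{p>y}\frac{2\theta_p^2}{p}+\sum_{p,p'\leq N^{1/5}}\frac{pp'}{N}\leq4\Delta_y+N^{-1/5},
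$$
and \eqref{E:Turan} follows by Cauchy--Schwarz.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Dec}}
For integers $y\geq q$, let
$$
P_y(n):=e^{-iA(y)}\,\tilde f(d)\,\chi(n/d),\qquad d:=\gcd(n,y!).
$$
This sequence has period $q\cdot y!$.

Call $n$ \emph{exceptional} if it is divisible by a prime power $p^s>y$ with $s\geq2$. The proportion of exceptional $n\in[N]$ is at most $\eta_y:=\sum_{p^s>y,\,s\geq2}p^{-s}$, which is the tail of a convergent series. If $n$ is not exceptional, then $n/d$ is the product of the distinct primes $p>y$ dividing $n$. For these primes $|\chi(p)|=1$, so
$$
\tilde f(n)=e^{iA(y)}\,P_y(n)\prod_{p\mid n,\ p>y}w_p.
$$
Replace each $w_p$ by $e^{i\theta_p}$ using \eqref{E:wp}, and then apply $|e^{i\alpha}-e^{i\beta}|\leq|\alpha-\beta|$. For $N\geq y$ and non-exceptional $n\in[N]$, this gives
$$
\big|\tilde f(n)-e^{iA(N)}P_y(n)\big|\leq2\sum_{p>y}\rho_p\one_{p\mid n}+\Big|\sum_{y<p\leq N}\theta_p\Big(\one_{p\mid n}-\frac1p\Big)\Big|.
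$$
We average over $n$, bound the last term by \eqref{E:Turan}, and use \eqref{E:slow} to change $A(N)$ into $A(n)$. The result is
$$
\|g-P_y\|\leq2\eta_y+2\Delta_y+2\sqrt{\Delta_y},
$$
which tends to $0$ as $y\to\infty$.

It remains to see that $\|g\|>0$. If $p^2\nmid n$ for all $p\leq y$, then $n/d$ is coprime to $q$ and $|P_y(n)|=\prod_{p\leq y,\,p\mid n}|f(p)|$. By the Chinese remainder theorem,
$$
\|P_y\|\geq\prod_{p\leq y}\Big(1-\frac1p+|f(p)|\Big(\frac1p-\frac1{p^2}\Big)\Big).
$$
Each factor lies in $[1/2,1]$, and is at least $1-\rho_p/p-1/p^2$ because $|f(p)|\geq1-\rho_p$. Hence the infinite product is positive, and $\|g\|=\lim_y\|P_y\|>0$. \qed

\section{Structural results}\label{S:Structure}

\subsection{A formula for the correlations}
By Theorem~\ref{T:Dec}, the sequence $(P_y)$ is Cauchy in $L^1(\hZ)$. Let $F\colon\hZ\to\U$ be a Borel representative of its limit, so that $\int|F|\,d\xi=\|g\|>0$. Let $\nu$ be the image of Haar measure under
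$$
\Phi\colon\hZ\to X,\qquad\Phi(\xi):=(F(\xi+j))_{j\in\Z}.
$$
As $\Phi(\xi+1)=T\Phi(\xi)$, the system $(X,\nu,T)$ is procyclic. Note that $f$ and $\tilde f$ give rise to the same $A$, $F$, and $\nu$.

We also need a probability measure $\lambda^\star$ on $\S^1$ that describes $n^{it}$. For $t=0$, let $\lambda^\star:=\delta_1$. For $t\neq0$, let $\lambda^\star$ be the image of Lebesgue measure on $(0,1]$ under $s\mapsto s^{it}$ in the Ces\`aro case, and Haar measure in the logarithmic case. Both of these are non-atomic. For every $D\in\Z$,
\begin{equation}\label{E:nit}
\sE_{n\in[N]}\,n^{iDt}=N^{iDt}\int z^D\,d\lambda^\star(z)+o(1).
\end{equation}
Indeed, $\E_{n\in[N]}(n/N)^{iDt}$ is a Riemann sum, and for $\tau\neq0$ the sums $\sum_{n\leq N}n^{i\tau-1}=\int_1^Ns^{i\tau-1}\,ds+O(1)$ are bounded.

\begin{proposition}\label{P:corr}
Let $u(N):=N^{it}e^{iA(N)}$. For every monomial $\psi$ of degree $D$ and every periodic $b\colon\Z\to\U$,
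\begin{equation}\label{E:corr}
\sE_{n\in[N]}\,b(n)\,\psi(T^nf)=u(N)^D\int z^D\,d\lambda^\star(z)\int b(\xi)\,\psi(\Phi(\xi))\,d\xi+o(1).
\end{equation}
\end{proposition}

\begin{proof}
By the definition of $g$ and \eqref{E:slow},
\begin{equation}\label{E:approx}
\sE_{n\in[N]}\big|f(n)-e^{iA(N)}n^{it}P_y(n)\big|\leq\|g-P_y\|+o(1).
\end{equation}
The averages are shift invariant, and $(n+h)^{i\tau}-n^{i\tau}\to0$ as $n\to\infty$ for fixed $h,\tau$. So by \eqref{E:mono}, the left side of \eqref{E:corr} is within $\ell\|g-P_y\|+o(1)$ of
$$
e^{iDA(N)}\,\sE_{n\in[N]}\,n^{iDt}c_y(n),\qquad\text{where } c_y(n):=b(n)\,\psi(T^nP_y).
$$
For the same two reasons, replacing $c_y(n)$ by $c_y(n+h)$ changes this expression by $o(1)$. Since $c_y$ is periodic, we may average $h$ over a period and thus replace $c_y(n)$ by $\int c_y\,d\xi$. By \eqref{E:mono}, this integral is within $\ell\int|P_y-F|\,d\xi$ of $\int b\cdot(\psi\circ\Phi)\,d\xi$. Apply \eqref{E:nit} and let $y\to\infty$.
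\end{proof}

For a probability measure $\lambda$ on $\S^1$, put $\nu_\lambda:=\int M_z\nu\,d\lambda(z)$. Let $(X,\mu,T)$ be the Furstenberg system of $f$ along $(N_k)$ for $\sE$, and let $\omega$ be a limit point of $(u(N_k))$. By \eqref{E:corr} with $b=1$, the measures $\mu$ and $M_\omega\nu_{\lambda^\star}$ agree on monomials. Therefore
\begin{equation}\label{E:model}
\mu=M_\omega\nu_{\lambda^\star},\qquad\text{and so}\qquad(X,\mu,T)\cong(X,\nu_{\lambda^\star},T).
\end{equation}

\subsection{Non-triviality and product structure}

\begin{lemma}\label{L:nontrivial}
If $\nu$ is a point mass, then $\tilde f=1$.
\end{lemma}

\begin{proof}
In this case $F$ is almost everywhere equal to a constant $\beta\neq0$, so $\|g-\beta\|=\lim_y\|P_y-\beta\|=0$. With $\beta_N:=\beta e^{iA(N)}$, we get $\E_{n\in[N]}|\tilde f(n)-\beta_N|=o(1)$ from \eqref{E:slow}. Fix $m\in\N$. For $n\equiv1\pmod m$ we have $\tilde f(mn)=\tilde f(m)\tilde f(n)$, and hence
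$$
|\beta|\,|1-\tilde f(m)|\leq|\tilde f(mn)-\beta_N|+|\tilde f(n)-\beta_N|.
$$
Sum over all such $n\leq N/m$. There are $N/m^2+O(1)$ of them, and the right sides add up to $o(N)$. Thus $\tilde f(m)=1$.
\end{proof}

\begin{lemma}\label{L:product}
If $\lambda$ is non-atomic, then $(X,\nu_\lambda,T)\cong(X,\nu,T)\times(\T,m_\T,\id)$.
\end{lemma}

\begin{proof}
We first show that the group $G:=\{z\in\S^1\colon M_z\nu=\nu\}$ is finite. As $F\neq0$, there is $Q\in\N$ such that $F$ has non-zero mean on some coset of $Q\hZ$. Adding $Q$ is ergodic on each coset, so for almost every $\xi$ the averages $\E_{j\in[L]}F(\xi+Qj)$ converge to the mean of $F$ on $\xi+Q\hZ$. Hence
$$
\phi(x):=\lim_{L\to\infty}\E_{j\in[L]}\,x(Qj)
$$
exists $\nu$-almost everywhere, and its distribution has finite support $V\neq\{0\}$. Since $\phi(M_zx)=z\phi(x)$, every $z\in G$ satisfies $zV=V$. So $G$ is finite, and it is the group of $r$-th roots of unity for some $r$.

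The arc $I:=\{e^{i\alpha}\colon0\leq\alpha<2\pi/r\}$ meets each coset of $G$ exactly once. Let $\lambda'$ be the image of $\lambda$ under the reduction $\S^1\to I$ modulo $G$. It is non-atomic, and $\nu_{\lambda'}=\nu_\lambda$. Thus $(x,z)\mapsto M_zx$ is a factor map from $(X,\nu,T)\times(I,\lambda',\id)$ onto $(X,\nu_\lambda,T)$.

Let $X_0$ be the set of generic points for $\nu$. It is Borel and invariant, and it has full measure by ergodicity. For $(x,z)\in X_0\times I$, the point $M_zx$ is generic for $M_z\nu$. The measures $M_z\nu$, $z\in I$, are distinct, so $M_zx$ determines $z$, and then also $x$. The factor map is therefore injective on $X_0\times I$, and so it is an isomorphism. Finally, $(I,\lambda',\id)\cong(\T,m_\T,\id)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Main}}

\subsubsection{Proof of part~\eqref{I:1}}
For $t=0$ we have $\nu_{\lambda^\star}=\nu$. By \eqref{E:model}, the system $(X,\mu,T)$ is isomorphic to the ergodic procyclic system $(X,\nu,T)$. By Lemma~\ref{L:nontrivial}, it is trivial only if $f=1$.

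\subsubsection{Proof of part~\eqref{I:2}}
For $t\neq0$, the measure $\lambda^\star$ is non-atomic, so \eqref{E:model} and Lemma~\ref{L:product} give
$$
(X,\mu,T)\cong(X,\nu,T)\times(\T,m_\T,\id).
$$
By the proof of part~\eqref{I:1} applied to $\tilde f$, the first factor is isomorphic to every Furstenberg system of $\tilde f$. The product is non-ergodic and has rational discrete spectrum. If its spectrum is trivial, then so is that of the procyclic system $(X,\nu,T)$. Then $\nu$ is a point mass, and $f(n)=n^{it}$ by Lemma~\ref{L:nontrivial}.

\subsubsection{Proof of part~\eqref{I:3}}
The models found in the previous two parts depend neither on $(N_k)$ nor on the kind of averages.

\subsubsection{Proof of part~\eqref{I:4}}
For $t=0$, the main term in \eqref{E:corr} is the same for both kinds of averages. Hence $\E_{n\in[N]}\,\delta_{T^nf}-\lE_{n\in[N]}\,\delta_{T^nf}$ tends to $0$ in the weak-star topology.

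\subsubsection{Proof of part~\eqref{I:5}}
Let $t=0$. Choose a subsequence $(N_k')$ of $(N_k)$ such that $e^{iA(N_k')}$ converges, say to $\omega$. By \eqref{E:approx}, both kinds of averages satisfy
$$
\limsup_{k\to\infty}\sE_{n\in[N_k']}|f(n)-\omega P_y(n)|^2\leq2\,\|g-P_y\|,
$$
and the right side tends to $0$ as $y\to\infty$.

Let $t\neq0$. Then $\kappa:=|\int z\,d\lambda^\star(z)|$ equals $1/|1+it|$ or $0$, so $\kappa<1$. Given a periodic $P\colon\Z\to\U$, expand $|f-P|^2$. Apply \eqref{E:corr} once with $\psi(x)=|x(0)|^2$ and $b=1$, and once with $\psi(x)=x(0)$ and $b=\overline P$. With norms taken in $L^2(\hZ)$, Cauchy--Schwarz gives
$$
\liminf_{N\to\infty}\sE_{n\in[N]}|f(n)-P(n)|^2\geq\|F\|_2^2-2\kappa\|F\|_2\|P\|_2+\|P\|_2^2\geq(1-\kappa^2)\|F\|_2^2.
$$
This lower bound is positive and independent of $P$, so $f$ is not Besicovitch rationally almost periodic along any sequence. \qed

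\begin{thebibliography}{99}

\bibitem{BKLR} V.~Bergelson, J.~Ku{\l}aga-Przymus, M.~Lema\'nczyk, F.~K.~Richter. Rationally almost periodic sequences, polynomial multiple recurrence and symbolic dynamics. \emph{Ergodic Theory Dynam. Systems} \textbf{39} (2019), 2332--2383.

\bibitem{DD} H.~Daboussi, H.~Delange. On multiplicative arithmetical functions whose modulus does not exceed one. \emph{J. London Math. Soc. (2)} \textbf{26} (1982), 245--264.

\bibitem{FLR} N.~Frantzikinakis, M.~Lema\'nczyk, T.~de la Rue. Furstenberg systems of pretentious and MRT multiplicative functions. arXiv:2304.03121.

\bibitem{GLR} A.~Gomilko, M.~Lema\'nczyk, T.~de la Rue. On Furstenberg systems of aperiodic multiplicative functions of Matom\"aki, Radziwi{\l}{\l}, and Tao. \emph{J. Mod. Dyn.} \textbf{17} (2021), 529--555.

\bibitem{KKL} S.~Kasjan, O.~Klurman, M.~Lema\'nczyk. On some classification problems of multiplicative functions. arXiv:2505.07277.

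\bibitem{Ke} A.~Kechris. \emph{Classical descriptive set theory}. Graduate Texts in Mathematics \textbf{156}, Springer, 1995.

\bibitem{Kl} O.~Klurman. Correlations of multiplicative functions and applications. \emph{Compos. Math.} \textbf{153} (2017), 1622--1657.

\bibitem{KMPT} O.~Klurman, A.~P.~Mangerel, C.~Pohoata, J.~Ter\"av\"ainen. Multiplicative functions that are close to their mean. \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021), 7967--7990.

\bibitem{No} E.~V.~Novoselov. A new method in probabilistic number theory. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{28} (1964), 307--364.

\bibitem{Re} A.~R\'enyi. A new proof of a theorem of Delange. \emph{Publ. Math. Debrecen} \textbf{12} (1965), 323--329.

\bibitem{Tu} P.~Tur\'an. On a theorem of Hardy and Ramanujan. \emph{J. London Math. Soc.} \textbf{9} (1934), 274--276.

\end{thebibliography}

\end{document}
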